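\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\omoduli}[1][g]{\Omega\mathcal{M}_{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Teichm\"uller curves in hyperelliptic meromorphic strata]
{A short classification of Teichm\"uller curves in hyperelliptic meromorphic strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"oller and Mullane showed that every Teichm\"uller curve in a hyperelliptic
component of a stratum of meromorphic differentials comes from a covering
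construction, possibly combined with a residue condition. We give a short proof
that uses no compactification of the strata. Algebraicity is exploited by applying
Bloch's theorem to the logarithm of a cross-ratio. The classification then
reduces to an argument about slopes of piecewise linear graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Teichm\"uller curve} in a stratum $\omoduli(\mu)$ of abelian differentials
is an irreducible two-dimensional algebraic variety $M\to\omoduli(\mu)$ that is
given locally by real linear equations in period coordinates. The name refers to the
curve $M/\bC^*$. For holomorphic differentials the subject goes back to
Veech~\cite{Veech}. M\"oller and Mullane~\cite{MM} took it up for differentials with
poles. In that setting a linear manifold need not be algebraic, as Bakker and
Mullane show in the appendix to~\cite{MM}.

A two-dimensional stratum is a Teichm\"uller curve, and so is a two-dimensional
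locus defined by real linear conditions on the residues. The Hurwitz spaces of
covers of such surfaces, branched only over the zeros, poles and marked points,
give further examples. Following~\cite{MM} we call all of these \emph{obvious}.
Our purpose is a new proof of the following result.

\begin{theorem}[{M\"oller--Mullane \cite[Theorem~1.1]{MM}}]\label{thm:main}
Every Teichm\"uller curve in a hyperelliptic component of a stratum of meromorphic
differentials is obvious.
\end{theorem}

The original proof, the only one we know of, has two parts. First, a restriction on
surfaces with a cylinder is deduced from the description by Benirschke, Dozier and
Grushevsky~\cite{BDG} of the boundary of~$M$ in the multi-scale
compactification~\cite{BCGGM}. Second, the possible configurations of cylinders are
determined and then examined along several kinds of paths in~$M$.

We shorten both parts. When a cylinder is stretched, a certain cross-ratio of
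Weierstra\ss\ points decays exponentially. By Bloch's theorem it takes some values
arbitrarily often. Since it is an algebraic function on $M/\bC^*$, two of the
stretched surfaces must agree. This gives a parabolic affine automorphism, and with
it the restriction we need (Proposition~\ref{prop:crit}). In the second part we
work on the quotient sphere, where a surface is described by the graphs of a few
piecewise linear functions. The restriction forces these graphs to be straight or
zigzags. One way of recutting the surface and the minimization of one integer then
show that the description is periodic, so that the surface is a cover. No analysis of
configurations of cylinders is needed. Apart from basic facts on strata and on
trajectories of quadratic differentials, we quote only the classical theorems of
Bloch and of Teichm\"uller stated in Section~\ref{sec:crit}.

Several ideas are borrowed. Our presentations are quotients of those of
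Boissy~\cite{Boissy}. Proposition~\ref{prop:crit} is a variant of the criterion
\cite[Proposition~3.3]{MM}, with a different proof. The principle that algebraicity
constrains cylinders lies behind~\cite{Wright} and~\cite{BDG}. The reflection and the
two chords in Lemma~\ref{lem:zigzag} come from the treatment of simple poles in
\cite[Section~3.3]{MM}; we use them for all pole orders. The recutting is a discrete
substitute for the `coordinate dancing' of~\cite{MM}.

The theorem does not extend to all meromorphic strata, see
\cite[Section~1]{MM} and \cite[Theorem~1.11]{Ben}.

\section{Obvious Teichm\"uller curves}

In this section we fix conventions and describe the three kinds of surfaces that
the proof will produce. We take period coordinates and the action of
$\mathrm{GL}_2^+(\bR)$ on strata as known.

\subsection{Conventions on Teichm\"uller curves}\label{sec:conv}

We identify a Teichm\"uller curve~$M$, and likewise a component of a Hurwitz space,
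with the Zariski closure of its image in the stratum. Near a general point, $M$ is
then a complex plane defined over~$\bR$ in period coordinates. By the identity
theorem, a holomorphic map from a connected complex manifold to the stratum has its
image in~$M$ as soon as it sends a non-empty open set into~$M$. In particular
$M$ is invariant under~$\bC^*$.

\subsection{Hyperelliptic components}

The hyperelliptic components (see \cite[Section~5]{Boissy}) are the images of the
strata $\cQ_{n,k}$, $k\geq0$, of quadratic differentials
\begin{equation}\label{eq:q}
q=\frac{\lambda\,dz^2}{z^{k+2}(z-p_1)\cdots(z-p_n)}
\qquad(\lambda\in\bC^*,\ p_j\in\bC^*\text{ distinct})
\end{equation}
on~$\bP^1$ under the canonical double cover $q\mapsto(X,\omega)$, on which $q$
becomes~$\omega^2$. Thus $q$ has $n$ simple poles, a pole of order $k+2$ at~$0$
that we call \emph{the pole}, and a zero of order $n+k-2$ at~$\infty$. A singularity
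of odd order~$a$ has one preimage, where $\omega$ has order $a+1$. A singularity of
even order~$a$ has two preimages, where $\omega$ has order~$a/2$. Hence $\omega$ has
simple poles precisely if $k=0$.

We normalize $p_1=1$, so that $\lambda,p_2,\dots,p_n$ are coordinates on
$\cQ_{n,k}$. The map to the hyperelliptic component is algebraic and finite. We do
not label the zeros and poles of~$\omega$, and we write $q\in M$ if $(X,\omega)\in M$.
The component has dimension~$n$. For $n<2$ it contains no Teichm\"uller curve, and
for $n=2$ it is itself an obvious one. So it suffices to prove
Theorem~\ref{thm:main} for $n\geq3$.

\subsection{The three families}

\begin{prop}\label{prop:obvious}
Let $M$ be a Teichm\"uller curve in the image of $\cQ_{n,k}$, $n\geq3$, and let
$d\geq1$. Suppose that one of the following holds on a Zariski dense subset of~$M$.
\begin{itemize}
\item[(A)] We have $k=0$, $n$ is even, and $\omega$ is a constant multiple of $df/f$
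for a function~$f$ of degree~$d$ with distinct values at the two zeros of~$\omega$.
\item[(B)] The differential~$q$ is the pullback under $z\mapsto z^d$ of some
$\bar q\in\cQ_{2,\bar k}$, where $\bar k=k/d\geq1$.
\item[(C)] The differential~$q$ is the pullback under $z\mapsto z^d$ of some
$\bar q\in\cQ_{3,\bar k}$, where $\bar k=k/d\geq2$ is even and the double cover
of~$\bar q$ has zero residues.
\end{itemize}
Then $M$ is obvious.
\end{prop}

\begin{proof}
In case~(A) the map~$f$ is totally ramified at the two poles, has local degree $n/2$
at the two zeros, and has no other ramification. So $(X,\omega)$ covers a surface
in $\omoduli[0](0,0,-1,-1)$.

In the other cases $z\mapsto z^d$ lifts to a map of degree~$d$ between the double
covers, which respects the abelian differentials and is branched only over zeros and
poles. In case~(B) the target lies in
$\omoduli[0](\frac{\bar k}2,\frac{\bar k}2,-\frac{\bar k}2-1,-\frac{\bar k}2-1)$ if
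$\bar k$ is even, and in $\omoduli[1](\bar k+1,-\bar k-1)$ if $\bar k$ is odd. In
case~(C) it lies in the zero residue locus of
$\omoduli[1](\bar k+2,-\frac{\bar k}2-1,-\frac{\bar k}2-1)$.

These four loci are two-dimensional, and so are the Hurwitz spaces over them.
Hence $M$ is a component of one of these Hurwitz spaces.
\end{proof}

In the order of their appearance, the four loci give the cases (i\,b), (i\,a), (ii)
and~(iii) of the list in \cite[Proposition~2.2]{MM}.

\section{A criterion and the classification}

We first present the differentials~\eqref{eq:q} by piecewise linear graphs. Then we
prove the criterion and apply it to these graphs. Throughout, $M$ is a
Teichm\"uller curve in the image of $\cQ_{n,k}$ with $n\geq3$.

\subsection{Boissy's construction on the quotient sphere}\label{sec:pres}

We recall the trajectory structure of $q\in\cQ_{n,k}$ in a fixed direction, see
\cite[\S\S7, 10, 11]{Strebel}. The \emph{separatrices} are the finitely many
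trajectories that start at the zero or at a simple pole. Those that also end at such
a point are \emph{saddle connections}. The complement of the closure of the
separatrices consists of exactly $k$ half-planes and finitely many cylinders and
\emph{strips} $\bR\times(0,H)$, all bounded by separatrices. A trajectory that tends
to the pole is a separatrix or lies in a half-plane or a strip. If there is no saddle
connection in the given direction, then the half-planes and strips with their
boundaries fill the surface.

A \emph{pattern} is a non-decreasing sequence of integers $m=(m_j)_{j\in\bZ}$ with
$m_{j+n}=m_j+k$. Its \emph{blocks} are the non-empty sets $\{j:m_j=\nu\}$. For $k=0$ we
always take $m=0$, and $\bZ$ is the only block. We extend vectors $v\in\bC^n$ to
sequences by $v_{j+n}=(-1)^kv_j$, and define the convex open set
\[
U_m=\{v\in\bC^n:\ (-1)^{m_j}\Re v_j>0\text{ for all }j\}.
\]
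For $v\in U_m$ let the \emph{edge}~$e_j$ be a segment with vector $(-1)^{m_j}v_j$, and let
$T_j$ be the vertical half-strip above it. Glue $T_1,\dots,T_n$ cyclically from left
to right, inserting $m_{j+1}-m_j$ half-planes, viewed as sectors of angle~$\pi$,
between $T_j$ and~$T_{j+1}$. Then fold each edge at its midpoint. We call the
resulting surface $S(m,v)$.

If $k\geq1$, cut each half-plane into two quadrants. The surface then consists of
domains $D_\nu$, $\nu\in\bZ/k$, where $D_\nu$ is the region above the graph of a
piecewise linear function $h_\nu\colon\bR\to\bR$. This graph is formed by the edges
with $m_j=\nu$ and two horizontal rays (Figure~\ref{fig:recut}, left). If $k=0$, the
edges $e_j$, $j\in\bZ$, form a single graph, and the domain is the region above it
modulo translation by $v_1+\dots+v_n$. If $v=x+iy$ with $x,y$ real, then $e_j$ has
\emph{slope} $s_j=y_j/x_j$.

These domains and their rotations by~$\pi$ are the basic domains of
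\cite[Section~3.3]{Boissy} for the double cover. The surface $S(m,v)$ lies in
$\cQ_{n,k}$: the midpoints of the edges are the simple poles, and their endpoints
form one point of angle $(n+k)\pi$. The folded edges lift to $n$ saddle connections
on~$X$, and the complement of the poles of~$\omega$ retracts onto their union. So
$v_1,\dots,v_n$ are period coordinates.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \s in {0,7}{
\begin{scope}[xshift=\s cm]
\fill[gray!20] (-1.3,0)--(0,0)--(.7,1)--(1.9,1.6)--(3,.5)--(4.3,.5)
   --(4.3,2.6)--(-1.3,2.6)--cycle;
\draw (-1.3,0)--(0,0) (3,.5)--(4.3,.5);
\draw[thick] (0,0)--(.7,1)--(1.9,1.6)--(3,.5);
\fill (0,0) circle (2pt) (.7,1) circle (2pt) (1.9,1.6) circle (2pt)
   (3,.5) circle (2pt);
\node at (.7,.35) {$e_1$};
\node at (1.4,1) {$e_2$};
\node at (2.25,.8) {$e_3$};
\end{scope}}
\draw[dashed] (0,0)--(0,2.6) (.7,1)--(.7,2.6) (1.9,1.6)--(1.9,2.6) (3,.5)--(3,2.6);
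\draw[dashed] (5.7,1)--(7.7,1) (5.7,1.6)--(11.3,1.6);
\end{tikzpicture}
\caption{A domain $D_\nu$, cut vertically and horizontally}
\label{fig:recut}
\end{figure}

\begin{lemma}\label{lem:exist}
Every $q\in\cQ_{n,k}$ without vertical saddle connections is of the form $S(m,v)$,
up to renumbering the simple poles.
\end{lemma}

\begin{proof}
The vertical separatrices form $n+k$ sectors of angle~$\pi$ at the zero and one at
each simple pole. Each boundary line of a half-plane or strip carries exactly one of
these $2n+k$ sectors. Hence there are $n$ strips. A boundary line through a simple
pole is folded at that point. It cannot bound a half-plane, and a strip cannot have two
such lines, because the piece would close up to a surface without the zero. So every
strip has a simple pole on one side and the zero on the other. Cut the strip along
the segment joining these two points, and glue the two halves along the folded line.
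The result is a half-strip over a folded edge. These $n$ half-strips and the $k$
half-planes are glued cyclically around the zero, as required.
\end{proof}

\begin{lemma}\label{lem:recut}
Let $k\geq1$ and $v\in U_m$. Suppose that no slope is zero, and that in each block the
positive slopes precede the negative ones. Put $m'_j=m_j$ if $s_j>0$ and
$m'_j=m_j+1$ if $s_j<0$. Then $S(m',-iv)$ is the rotation of $S(m,v)$ by a right
angle.
\end{lemma}

\begin{proof}
Cut $D_\nu$ horizontally as in Figure~\ref{fig:recut}, right. The pieces are, in
order, half-strips to the left of the rising edges, one half-plane, and half-strips
to the right of the falling edges. Thus $m'_{j+1}-m'_j$ half-planes lie between the
half-strips at $e_j$ and~$e_{j+1}$. We make the half-strips point upwards by
multiplying with~$-i$ for rising edges and with~$i$ for falling edges. In both cases the
vector of~$e_j$ becomes $(-1)^{m'_j}(-iv_j)$.
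\end{proof}

\subsection{A criterion from Bloch's theorem}\label{sec:crit}

We use two classical theorems. The modulus of a flat cylinder is its height divided
by its circumference.
\begin{itemize}
\item \emph{Teichm\"uller} \cite[Sections~4-11, 4-12]{Ahlfors}: If an annulus of
modulus~$\Lambda$ in~$\bP^1$ separates $\{-1,0\}$ from $\{w,\infty\}$, then
$e^{2\pi\Lambda}\leq16(|w|+1)$.
\item \emph{Bloch} \cite[Section~1-6]{Ahlfors}: There is a constant $B>0$ such that, for every
holomorphic function~$F$ on a disc with center~$\tau$ and radius~$R$, the image
of~$F$ contains a disc of radius $BR\,|F'(\tau)|$.
\end{itemize}
For $\tau$ in the upper half-plane~$\bH$, let $q_\tau$ be obtained from~$q$ by composing
the flat charts with $\xi+i\eta\mapsto\xi+\tau\eta$. Its periods are affine functions
of~$\tau$, so $\tau\mapsto q_\tau$ is a holomorphic map $\bH\to\cQ_{n,k}$.

\begin{prop}\label{prop:crit}
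Suppose that $q_\tau\in M$ for all $\tau\in\bH$, and that a horizontal saddle
connection~$\sigma$ joins two simple poles of~$q$. Then $q$ has no horizontal strip,
and its horizontal cylinders of finite height have commensurable moduli.
\end{prop}

\begin{proof}
Number the simple poles so that $\sigma$ joins $p_1=1$ to~$p_2$. Since $M$ is an
algebraic surface invariant under~$\bC^*$, the points
$p(\tau)=(p_2(\tau),\dots,p_n(\tau))$ given by the simple poles of~$q_\tau$ lie on an
irreducible algebraic curve $C\subset\bC^{n-1}$.

We first find $\tau\neq\tau'$ with arbitrarily large imaginary parts and
$p(\tau)=p(\tau')$. The trajectories near~$\sigma$ are closed. They belong to a maximal
cylinder~$Z$, whose height is finite since otherwise $Z$ would fill the surface.
It separates $\{1,p_2\}$ from $\{0,\infty\}$, and its modulus on~$q_\tau$ is
proportional to $\Im\tau$. Teichm\"uller's inequality in the coordinate
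$(1-z)/(p_2-1)$ gives a constant $a>0$ with
\[
0<|p_2(\tau)-1|\leq e^{-a\Im\tau}\qquad\text{for large }\Im\tau .
\]
In particular $p_2$ is not constant on~$C$, so its fibers in~$C$ have at most $N$
points for some~$N$. Let $F$ be a branch of $\log(p_2-1)$ on~$\bH$. Since
$\Re F(it)\leq-at$ for large~$t$, we have $|F'(it)|\geq a/2$ for arbitrarily large~$t$. For such~$t$
the image of the disc $|\tau-it|<t/2$ under~$F$ contains a disc of radius $Bat/4$.
Once $t$ is large, it therefore contains $N+1$ points that are congruent modulo
$2\pi i$. So $p_2$ takes the same value at $N+1$ points with $\Im\tau>t/2$, and two of
these points, $\tau$ and~$\tau'$, have the same image in~$C$.

Next we construct an affine automorphism. By~\eqref{eq:q} the differentials $q_\tau$
and~$q_{\tau'}$ on~$\bP^1$ are proportional. For large~$t$ the height of~$Z$ exceeds
the length of~$\sigma$ on both surfaces, so that $\sigma$ is the unique shortest path from $p_1$
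to~$p_2$. Hence it is the same arc in~$\bP^1$ for both. This arc is horizontal and has the
same length for both differentials, so $q_\tau=q_{\tau'}$. Comparing the heights of~$Z$
gives $\Im\tau=\Im\tau'$. The composition $q\to q_\tau=q_{\tau'}\to q$ is thus an affine
automorphism of~$q$ with linear part
$\pm\left(\begin{smallmatrix}1&\tau-\tau'\\0&1\end{smallmatrix}\right)$.

We conclude by Veech's argument~\cite{Veech}. A power of this automorphism fixes
every horizontal separatrix pointwise. As it preserves the orientation, it maps each
horizontal strip or cylinder of finite height to itself. It acts there as a shear
$(\xi,\eta)\mapsto(\xi+b\eta,\eta)$ that fixes both boundary components pointwise, with
the same $b\neq0$ everywhere. On a strip this is impossible. On a cylinder it means
that the modulus lies in $b^{-1}\bZ$.
\end{proof}

\subsection{Zigzags}

After a small rotation, a general point of~$M$ has no vertical saddle connection. By
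Lemma~\ref{lem:exist} there is therefore a plane $V=V_\bR\otimes\bC\subset\bC^n$, with
$V_\bR\subset\bR^n$, and a pattern~$m$ such that $S(m,\cdot)$ sends a non-empty open
subset of $V\cap U_m$ into~$M$. We fix~$V$ and call every pattern with this property
\emph{admissible}. If $m$ is admissible, the identity theorem shows that $q=S(m,v)$
lies in~$M$ for all $v\in V\cap U_m$, and then that all $q_\tau$ lie in~$M$. So
Proposition~\ref{prop:crit} is available for these surfaces. They form a Zariski
dense subset of~$M$.

We write $j\sim l$ if $v_j$ and~$v_l$ are proportional as linear forms on~$V$. As
$\dim V=2$, this relation has at least two \emph{classes}. A block is \emph{mixed} if
it meets more than one class.

Given an admissible pattern~$m$, we always choose some $x\in V_\bR\cap U_m$. Every
$y\in V_\bR$ then gives a surface $S(m,x+iy)\in M$, and we speak of the graphs and
slopes of~$y$. Passing to~$-y$ reflects the graphs, and passing to $y-cx$
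subtracts~$c$ from all~$s_j$. If $y\notin\bR x$, then $j\sim l$ if and only if $s_j=s_l$.
A block is \emph{balanced} for~$y$ if the sum of the~$y_j$ over the block vanishes; for
$k=0$ the sum is taken over one period. A \emph{chord} is a segment joining the
midpoints of two edges of the same block that are distinct modulo~$n$.

\begin{lemma}\label{lem:chord}
Suppose that a graph of~$y$ has a horizontal chord whose interior lies strictly above
it. Then every block is balanced for~$y$. If $k\geq1$, then moreover every~$h_\nu$ attains its
maximum on both of its horizontal rays.
\end{lemma}

\begin{proof}
For $k\geq1$ the second claim implies the first. Suppose that $k\geq1$ and one of the
rays is lower than the maximum of~$h_\nu$, or that $k=0$ and $y_1+\dots+y_n\neq0$. In
both cases there is an interval of horizontal trajectories that come from the pole,
run above the graph and hit an edge. All but finitely many of them lie in a half-plane or a
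strip. A folded edge is a saddle connection, so it cannot enter a half-plane. Hence there is a
horizontal strip. But the chord is a horizontal saddle connection between two simple
poles, contradicting Proposition~\ref{prop:crit}.
\end{proof}

\begin{lemma}\label{lem:zigzag}
If an admissible pattern has a mixed block, then there is
$y\in V_\bR\setminus\bR x$ such that $y_{j+1}=-y_j\neq0$ whenever $j$ and $j+1$ lie in
the same mixed block.
\end{lemma}

\begin{proof}
Fix a block and choose $y\neq0$ for which it is balanced. The $x_j$ have constant
sign on the block. Hence $y\notin\bR x$, and the block is not balanced for $y-cx$ if
$c\neq0$.

Consider any chord such that the graph of~$y$ changes its slope exactly once between
the endpoints. If the chord has slope~$c$, then for one of $\pm(y-cx)$ it is horizontal
and lies above the graph. Lemma~\ref{lem:chord} gives $c=0$. So every such chord is
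horizontal.

Now let $j,j+1$ lie in one block, with $s_j\neq s_{j+1}$. Then the midpoints of $e_j$
and~$e_{j+1}$ have the same height. This means $y_{j+1}=-y_j$, and both slopes are
non-zero. If $j+2$ lies in the block too, then $s_{j+2}\neq s_{j+1}$. Indeed, otherwise
the chord from $e_j$ to~$e_{j+2}$ would be horizontal as well, which forces $s_{j+1}=0$.
Likewise $s_{j-1}\neq s_j$ if $j-1$ lies in the block. The lemma follows by induction
in both directions.
\end{proof}

\subsection{Components with simple poles}

\begin{prop}\label{prop:simple}
If $k=0$, then $M$ is as in case~\textup{(A)} of Proposition~\ref{prop:obvious}.
\end{prop}

\begin{proof}
The only block is mixed. Lemma~\ref{lem:zigzag} gives $y$ with $y_{j+1}=-y_j\neq0$ for
all~$j$, so $n$ is even. Each period of the graph of~$y$ has $n/2$ triangular valleys,
all of the same depth. After folding, the valley between $e_j$ and~$e_{j+1}$ is a
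horizontal cylinder with circumference $x_j+x_{j+1}$ and height $|y_1|/2$. By
Proposition~\ref{prop:crit} these circumferences are commensurable. Hence they are
rational multiples of their sum $x_1+\dots+x_n$. Using $-y$ we get the same for
the~$j$ of the other parity. Put $L=v_1+\dots+v_n$. We have found integers $d\geq1$
and~$a_j$ such that
\[
v_j+v_{j+1}=\frac{a_j}{d}\,L\qquad\text{for all }j
\]
holds at $v=x$. Both sides vanish at $v=y$, so these equations hold on~$V$.

Let $(X,\omega)$ be the double cover of $S(m,v)$, where $v\in V\cap U_m$. Since $n$ is
even, $\omega$ has two zeros. The hyperelliptic involution exchanges them and reverses
each lifted edge, so each lifted edge joins the two zeros. Thus the loops formed by two
consecutive edges generate the homology of the complement of the poles. All absolute
periods therefore lie in $\frac Ld\bZ$, and the periods around the poles are~$\pm L$. It
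follows that
\[
f=\exp\Bigl(\frac{2\pi i\,d}{L}\int\omega\Bigr)
\]
is a meromorphic function of degree~$d$ with $\omega=\frac{L}{2\pi i\,d}\,df/f$. Its values
at the two zeros differ whenever $v_1/L\notin\bR$, which holds on a non-empty open
subset of $V\cap U_m$.
\end{proof}

\subsection{Components with higher order poles}

\begin{prop}\label{prop:higher}
If $k\geq1$, then $M$ is as in case~\textup{(B)} or~\textup{(C)} of
Proposition~\ref{prop:obvious}.
\end{prop}

The proof uses one operation on patterns. Let $m$ be admissible, and let $y\in V_\bR$ have
non-increasing slopes along every block. For $c\in\bR$ different from all slopes put
\[
m'_j=\begin{cases}m_j&\text{if }s_j>c,\\ m_j+1&\text{if }s_j<c.\end{cases}
\]
We call this the \emph{move at~$c$}. Lemma~\ref{lem:recut} applies to all $v\in V$ near
$x+i(y-cx)$. Since $V$ and~$M$ are invariant under rotation, $m'$ is again admissible.

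\begin{lemma}\label{lem:peaks}
Let $m$ be admissible with a mixed block, and let $y$ be as in
Lemma~\ref{lem:zigzag}. After possibly replacing $y$ by~$-y$, the following hold.
\begin{itemize}
\item[(a)] Every mixed block is a \emph{peak}, that is, a pair $\{j,j+1\}$ with
$y_j+y_{j+1}=0$ and $s_j>0>s_{j+1}$. All other slopes are zero.
\item[(b)] Only one positive and one negative slope occur.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose the sign so that in some mixed block a rising edge is followed by a falling
one. By Lemma~\ref{lem:chord}, applied to~$-y$, every $h_\nu$ attains its minimum on
both rays. If in some mixed block a falling edge were followed by a rising one, then every
$h_\nu$ would also attain its maximum there. All $h_\nu$ would be constant, which is
absurd. So all mixed blocks are peaks. Any other block is balanced and has constant
slope, so this slope is zero.

(b) Let $\{j,j+1\}$ and $\{l,l+1\}$ be peaks with $s_j<s_l$, and make a move at some
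$c\in(s_j,s_l)$. It raises $m_j$, $m_{j+1}$ and~$m_{l+1}$, but not~$m_l$. So $j$ and
$j+1$ still lie in a common mixed block. By~(a) they form a peak of~$m'$ with respect
to some $y'\in V_\bR$. Both $y$ and~$y'$ lie in the kernel of the non-zero form
$v_j+v_{j+1}$, so they are proportional. The new slope of any edge~$e_u$ has the sign of
$(-1)^{m'_u}y'_u$. As $m_{j+1}$ and $m_{l+1}$ were both raised, $e_{l+1}$ still has a
slope of the same sign as~$e_{j+1}$, which is negative. By~(a), $\{l,l+1\}$ is a peak
of~$m'$. This contradicts $m'_l\neq m'_{l+1}$.

If $s_{l+1}<s_{j+1}$, move at some $c\in(s_{l+1},s_{j+1})$ instead. Of the four entries
only $m_{l+1}$ is raised. As before $\{j,j+1\}$ remains a peak. Now $e_l$ still rises,
like~$e_j$, and we reach the same contradiction.
\end{proof}

Fix an admissible pattern, and let $\cP$ be the set of patterns obtained from it by
finitely many moves. Equivalent indices have equal slopes. So for $j\sim l$ the
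difference $m_l-m_j$ is the same for all $m\in\cP$.

\begin{lemma}\label{lem:min}
If $j\not\sim j+1$, then $\{j,j+1\}$ is a peak of some $m\in\cP$.
\end{lemma}

\begin{proof}
Choose $m\in\cP$ for which the non-negative integer $m_{j+1}-m_j$ is minimal. Every
$y\in V_\bR\setminus\bR x$ with non-increasing slopes along all blocks then satisfies $s_j>s_{j+1}$,
since otherwise a move at some $c\in(s_j,s_{j+1})$ would decrease this integer. If no
block were mixed, this would apply to both $y$ and~$-y$, which is impossible. So we may
take $y$ as in Lemma~\ref{lem:peaks}. From $s_j>s_{j+1}$ we get $s_j>0$ or $s_{j+1}<0$.
In either case $\{j,j+1\}$ is a peak.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher}]
Let $A\subset\bZ$ be a class. It is $n$-periodic and different from~$\bZ$, so there is
$j\in A$ with $j+1\notin A$. Take $m\in\cP$ with the peak $\{j,j+1\}$. By
Lemma~\ref{lem:peaks} there are at most three classes, $A$ is the set of rising edges,
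and $A+1$ is the class of falling edges. Thus the shift $j\mapsto j+1$ permutes the
classes. They are consequently the residue classes modulo some $r\in\{2,3\}$, and
$n=rd$ for an integer~$d$.

For any~$j$ we can now choose $m\in\cP$ with the peak $\{j,j+1\}$. Then
$\{j+r,j+r+1\}$ is a peak too, and hence
\[
m_{j+r}-m_j=m_{j+r+1}-m_{j+1},\qquad
\frac{y_{j+r}}{y_j}=\frac{y_{j+r+1}}{y_{j+1}}.
\]
The two differences are the same for all $m\in\cP$, and the two ratios are constant
on~$V$. So $\bar k=m_{j+r}-m_j$ and the real number $\rho=v_{j+r}/v_j$ do not depend
on~$j$. Going once around, we find $d\bar k=k$ and $\rho^d=\pm1$. Since $V$ meets~$U_m$,
the sign of~$\rho$ is $(-1)^{\bar k}$. We conclude that
\[
m_{j+r}=m_j+\bar k,\qquad v_{j+r}=(-1)^{\bar k}v_j
\qquad\text{for all }j\in\bZ,\ v\in V.
\]
For $v\in V\cap U_m$ the construction of Section~\ref{sec:pres}, with $(r,\bar k)$ in
place of $(n,k)$, therefore gives a surface $\bar q\in\cQ_{r,\bar k}$. The surface
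$S(m,v)$ consists of the same pieces repeated $d$ times. So it is a cover of~$\bar q$ of
degree~$d$, totally ramified over the zero and the pole. In suitable coordinates
the covering map is $z\mapsto z^d$. For $r=2$ this is case~(B).

Let $r=3$. The form $v_j+v_{j+1}+v_{j+2}$ vanishes on the vector~$y$ belonging to the
peak $\{j,j+1\}$, and on the vector~$y'$ belonging to the peak $\{j+1,j+2\}$. These are
independent, because $y_j\neq0=y'_j$. So the form vanishes on~$V$, for every~$j$. It
follows that $v_{j+3}=v_j$, so $\bar k$ is even. The periods around the two poles of the
double cover of~$\bar q$ are $\pm(v_1+v_2+v_3)=0$. This is case~(C).
\end{proof}

Propositions~\ref{prop:simple} and~\ref{prop:higher} show that
Proposition~\ref{prop:obvious} always applies. This proves Theorem~\ref{thm:main}.

\begin{thebibliography}{BCGGM19}

\bibitem[Ahl73]{Ahlfors}
L.~V. Ahlfors, \emph{Conformal invariants: topics in geometric function theory},
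McGraw-Hill, New York, 1973.

\bibitem[BCGGM19]{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky, and M.~M\"oller,
\emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

\bibitem[BDG22]{BDG}
F.~Benirschke, B.~Dozier, and S.~Grushevsky,
\emph{Equations of linear subvarieties of strata of differentials},
Geom. Topol. \textbf{26} (2022), 2773--2830.

\bibitem[Ben23]{Ben}
F.~Benirschke, \emph{Bi-algebraic geometry of strata of differentials in genus zero},
arXiv:2310.07523.

\bibitem[Boi15]{Boissy}
C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic
differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem[MM23]{MM}
M.~M\"oller and S.~Mullane, \emph{Teichm\"uller curves in hyperelliptic components of
meromorphic strata}, with an appendix by B.~Bakker and S.~Mullane, arXiv:2305.03309.

\bibitem[Str84]{Strebel}
K.~Strebel, \emph{Quadratic differentials}, Ergeb. Math. Grenzgeb. (3), vol.~5,
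Springer, Berlin, 1984.

\bibitem[Vee89]{Veech}
W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an
application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\bibitem[Wri15]{Wright}
A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces},
Geom. Topol. \textbf{19} (2015), 413--438.

\end{thebibliography}

\end{document}
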